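\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniqueness of the harmonious Hilbert curves\\and extradimensional curves with interior origins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-dimensional harmonious Hilbert curve visits each facet of the unit cube through the origin in the order of the $(d-1)$-dimensional one. We prove Haverkort's conjecture that, up to symmetry, no other set of self-similar Hilbert curves is consistent in this way. In fact much less suffices: for $d\ge4$, a self-similar Hilbert curve that shows the $(d-1)$-dimensional harmonious curve on just \emph{two} facets, in any orientation, is itself harmonious. This fails for one facet, and it fails for $d=3$.

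We also prove his conjecture that the origin of the harmonious curves cannot be moved into the interior of the cube. Without self-similarity the answer is different: we construct consistent sets of continuous binary curves about any origin $(z,\dots,z)$, and consistent curves that fill all of $\Reals^d$.
\end{abstract}

\section{Introduction}

\paragraph{Hilbert curves in higher dimensions}
Hilbert's curve~\cite{Hilbert} fills the four quadrants of a square one after the other, each with a smaller copy of itself. A continuous curve that does the same with the $2^d$ subcubes of a cube is called a \emph{mono-Hilbert curve}. Up to symmetry there is one in the plane, but there are more than ten million in three dimensions~\cite{Inventory,HowMany}.

Haverkort~\cite{Harmonious} calls a set of curves $f_1,f_2,\dots$, one for each dimension, \emph{interdimensionally consistent} if $f_d$ visits each facet $x_i=0$ in the order of $f_{d-1}$. His main theorem is that a consistent set of mono-Hilbert curves exists. These are the \emph{harmonious Hilbert curves} $H_1,H_2,\dots$. He proves that $H_d$ shows a copy of $H_{d-1}$ on $2d-1$ of its facets.

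\paragraph{The goal: uniqueness and interior origins}
We address three problems from the last section of~\cite{Harmonious}. The first is the conjecture that the harmonious curves are the only consistent set of mono-Hilbert curves. It was supported by a computer search, which was exhaustive for $d=3$, and limited to symmetric curves in reflected Gray code order for $4\le d\le7$. The second is the conjecture that the harmonious curves do not remain consistent when the origin is moved to an interior point. The third is the question whether an interior origin is possible for continuous curves that are based on $2^d$ subcubes but need not be self-similar. An interior origin is what one needs to handle negative coordinates; in~\cite{Harmonious} it is achieved only with $3^d$ subcubes. Later work describes many more generalizations of Hilbert's curve~\cite{Bos,HowMany,Sixteen}, but to our knowledge these problems have remained open.

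\paragraph{The results}
We prove the uniqueness conjecture, without computer search (Theorem~\ref{th:unique}). The main step is a stronger statement about a single curve: for $d\ge4$, two facets that show $H_{d-1}$ force a mono-Hilbert curve to be a copy of $H_d$ (Theorem~\ref{th:rigid}). Thus a curve that has more than one such facet has exactly $2d-1$ of them. If $d\ge5$ and the two facets are adjacent, even continuity need not be assumed. Examples show that the number two and both bounds on $d$ are best possible.

We also prove the second conjecture (Theorem~\ref{th:noorigin}) and answer the third question positively (Theorem~\ref{th:origin} and Corollary~\ref{cor:space}). Along the way we obtain a proof of Haverkort's consistency theorem in a few lines (Lemma~\ref{lem:facets}); such a proof was asked for in~\cite{Harmonious}.

\paragraph{How to read this paper}
Section~\ref{sec:def} sets up a description of the harmonious curves that behaves well under restriction to facets, and Section~\ref{sec:tools} derives its basic properties. Section~\ref{sec:unique} treats uniqueness and Section~\ref{sec:origin} treats interior origins; neither depends on the other. Section~\ref{sec:open} says what is left open.

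\section{Describing the curves}\label{sec:def}

\subsection{Traversals}
A \emph{cell of level $n$} is one of the $2^{nd}$ closed dyadic cubes of width $2^{-n}$ in $[0,1]^d$. A \emph{traversal} $f$ orders the cells of each level, such that the children of an earlier cell precede those of a later cell. It is \emph{continuous} if consecutive cells always touch, and \emph{face-continuous} if they always share a facet. We identify a continuous traversal with the curve $f:[0,1]\to[0,1]^d$ that maps the $m$-th interval of length $2^{-nd}$ onto the $m$-th cell of level $n$. Its \emph{gates} are $f(0)$ and $f(1)$.

The cells of level 1 are called \emph{subcubes}. Each is named after the vertex $c\in\{0,1\}^d$ that it contains, so their order is a \emph{vertex order}. We write $f^c$ for the traversal within subcube $c$, translated and scaled to the unit cube. A \emph{symmetry} is an isometry of the cube, possibly combined with reversal of the order. A \emph{copy} of $f$ is its image under a symmetry. We call $f$ \emph{self-similar} if each $f^c$ is a copy of $f$. The mono-Hilbert curves are the continuous self-similar traversals.

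Axes are numbered $1,\dots,d$, with unit vectors $e_i$. Vertices and digits are added modulo~2. The facet $x_i=\alpha$ is denoted by $F_i^\alpha$, and $i$ is its \emph{axis}. Facets with different axes are \emph{adjacent}. The \emph{outer} facets of a subcube are those on the boundary of the unit cube.

\subsection{Slices and consistency}
Let $z=0.z_1z_2\dots$ be a binary expansion. The \emph{slice} of $f$ at $x_i=z$ is the $(d-1)$-dimensional traversal obtained by keeping, on each level $n$, the cells whose $i$-th coordinate has the digits $z_1\dots z_n$, and dropping that coordinate. The expansions $0.000\dots$ and $0.111\dots$ give the restriction $f|\Phi$ to a facet $\Phi$.

\begin{definition}
A set $f_1,f_2,\dots$ is \emph{consistent about $z$} if, for all $d\ge2$ and all $i$, the slice of $f_d$ at $x_i=z$ is $f_{d-1}$. It is \emph{interdimensionally consistent} if it is consistent about $0$.
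\end{definition}

The definition in~\cite{Harmonious} is phrased with \emph{valid orderings}, that is, right inverses of curves. A curve $f$ \emph{shows} $f'$ on the hyperplane $x_i=z$ if the order of points given by any valid ordering of $f'$ is induced on the hyperplane by some valid ordering of $f$. If the slice is $f'$, then $f$ shows $f'$: represent the parameter of each point by a nested sequence of cells of $f'$, and take the corresponding cells of $f$. The converse holds when $z$ has only one expansion, as one sees by comparing centres of cells of $f'$. In particular the two definitions agree for $z=0$. For a dyadic $z\in(0,1)$, a slice assigns the entire hyperplane to one of its sides, whereas a valid ordering may choose a side for each point.

\subsection{Frames}
A \emph{frame} $\phi=(p,v)$ on a cube consists of a list $p=(p_1,\dots,p_d)$ of its axes and a vertex $v$. It gives each vertex $c$ one \emph{digit} for each axis:
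\[ r_{p_j}(c)=\sum_{k\le j}(c_{p_k}+v_{p_k}) \bmod 2 .\]
The binary number $r_{p_1}\dots r_{p_d}$ is the \emph{rank} of $c$, and $r_{p_d}$ is its \emph{last digit}. Ordering by rank gives a reflected Gray code that \emph{starts} at $v$ and \emph{ends} at $v+e_{p_1}$. A frame is determined by this order. It is also determined by its list and the digits of any one vertex. Symmetries act on frames through their orders; reversal complements all digits. The \emph{standard frame} is $((1,\dots,d),0)$.

A vertex is \emph{even} or \emph{odd} according to its rank. If its digits are not all equal, its \emph{pivot} is the last axis in $p$ whose digit differs from the last digit. The step from an even vertex to its successor goes along $p_d$. The step from an odd vertex goes along its pivot, which is also the pivot of the successor.

A facet is \emph{near} if it contains $v$, and \emph{far} otherwise. So the facet through $c$ with axis $p_j$, $j\ge2$, is near exactly when $r_{p_j}(c)=r_{p_{j-1}}(c)$. The far facet with axis $p_d$ is called \emph{exceptional}.

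On a facet $\Phi$ with axis $i$, the term $c_i+v_i$ is constant. Hence the order of the vertices of $\Phi$ is that of a frame $\phi|\Phi$, obtained as follows: \emph{delete $i$ from the list, and keep the digits of all other axes}. If $\Phi$ is not exceptional, the last digit of each vertex keeps its value. This description gives the following at once.

\begin{lemma}\label{lem:frames}
If two frames have the same restrictions to two adjacent facets through $c$, then they give $c$ the same digits. Their lists are equal, or the axes of the two facets are neighbours in both lists and the lists differ by swapping them. Frames with the same restrictions to three pairwise adjacent facets are equal.
\end{lemma}

\subsection{The harmonious Hilbert curves}
For a frame $\phi=(p,v)$ and a vertex $c$, let $p^c$ be the list that contains first the axes whose digit differs from the last digit of $c$, and then the other axes, each group in the reverse of its order in $p$. Let $\phi^c$ be the frame with list $p^c$ in which \emph{$c$ has, for each axis, the same digit as in $\phi$}. Define the traversal $H(\phi)$ by giving it the vertex order of $\phi$ and setting
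\[ H(\phi)^c=H(\phi^c). \]
We write $H_d$ for $H(\phi)$ with $\phi$ standard. The construction commutes with symmetries, so the copies of $H_d$ are exactly the traversals $H(\phi)$. In particular, a copy is determined by its vertex order, and $H_d$ is invariant under reflection in $x_1=\frac12$ combined with reversal.

Let $\ell=p_d$ and let $j$ be the first axis of $p^c$. This is the pivot of $c$ if there is one, and $\ell$ otherwise. In $\phi^c$, all digits of $c+e_\ell$ equal $1+r_\ell(c)$. Therefore
\begin{equation}\label{eq:ends}
\phi^c \text{ runs from } c+e_\ell \text{ to } c+e_\ell+e_j \text{ if $c$ is odd, and the other way if $c$ is even.}
\end{equation}
For the standard frame, the lists $p^c$ are the inverse permutations in~\cite[Section~5.1]{Harmonious}, and the start vertices in~\eqref{eq:ends} are the reflection vectors given there. So $H_d$ is Haverkort's curve.

\section{Proof ingredients}\label{sec:tools}

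\begin{lemma}\label{lem:link}
Place each frame $\phi^c$ in subcube $c$. Then each of them ends where the next one starts, the first starts where $\phi$ starts, and the last ends where $\phi$ ends.
\end{lemma}
\begin{proof}
The vertex $c+\sum_{k\in K}e_k$ of subcube $c$ is the point whose $k$-th coordinate is $\frac12$ for $k\in K$ and $c_k$ otherwise. By~\eqref{eq:ends}, we have $K=\{\ell\}$ on both sides of a step along $\ell$, and $K=\{\ell,j\}$ on both sides of a step along a pivot $j$. At the two ends, $K=\emptyset$.
\end{proof}

Part (i) of the next lemma is the result of~\cite[Section~5.4]{Harmonious}.

\begin{lemma}\label{lem:facets}
(i) If $d\ge2$ and $\Phi$ is not exceptional, then $H(\phi)|\Phi=H(\phi|\Phi)$.
(ii) If $d\ge3$ and $\Phi$ is exceptional, then $H(\phi)|\Phi$ is not a copy of $H_{d-1}$.
\end{lemma}
\begin{proof}
(i) Let $\Phi$ have axis $i$ and let $c\in\Phi$. Restriction keeps the value of the last digit of $c$, so it keeps the two groups of axes, and $\phi^c|\Phi=(\phi|\Phi)^c$. Moreover, $\Phi$ is not exceptional in $\phi^c$. If it were, the second group would consist of $i$ alone; then $i=p_d$ and $r_{p_{d-1}}(c)\ne r_{p_d}(c)$, so $\Phi$ would be exceptional in $\phi$. The claim follows by induction on the level.

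(ii) Let $\phi$ be standard. By its vertex order, the copy could only be $H(\phi|\Phi)$. For the vertex $c\in\Phi$ of rank $0\dots010$, the list of $\phi^c|\Phi$ begins with $d-1$, but that of $(\phi|\Phi)^c$ begins with $d-2$.
\end{proof}

For a self-similar $f$, we fix symmetries $g_c$ with $f^c=g_cf$, and we put $\psi_c=g_c\phi$, where $\phi$ is standard.

\begin{lemma}\label{lem:close}
Let $f$ be self-similar, with the vertex order of the standard frame $\phi$.
(i) If $\psi_c=\phi^c$ for all $c$, then $f=H_d$.
(ii) If $f$ is continuous and $\psi_c=\phi^c$ for $c=0$ and $c=e_1$, then $f(0)=0$ and $f(1)=e_1$.
\end{lemma}
\begin{proof}
(i) We have $H_d^c=g_cH_d$ for all $c$. So if $f$ and $H_d$ agree on level $n$, they agree on level $n+1$.
(ii) In $f$ and in its reverse, the first vertex of the first subcube is the first vertex of the cube. The same then holds in every copy of $f$, and we can iterate.
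\end{proof}

\section{Uniqueness}\label{sec:unique}

Call a facet $\Phi$ \emph{good} for a traversal $f$ if $f|\Phi$ is a copy of $H_{d-1}$. The frame of that copy is \emph{the frame of $\Phi$}. The main results of this section are the following.

\begin{theorem}\label{th:unique}
There are exactly four interdimensionally consistent sets of mono-Hilbert curves. They are the harmonious Hilbert curves and the sets obtained from them by reversing all curves, by reversing the order of the coordinates, or by doing both.
\end{theorem}

\begin{theorem}\label{th:rigid}
For $d\ge4$, a mono-Hilbert curve with two good facets is a copy of $H_d$. For $d\ge5$, any self-similar traversal with two adjacent good facets is a copy of $H_d$.
\end{theorem}

\subsection{Pairs of adjacent good facets}
Let $d\ge4$. A \emph{good pair} consists of two adjacent good facets. A \emph{model} for a set of good facets is a frame on the cube that restricts to the frame of each of them.

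\begin{lemma}\label{lem:model}
Every good pair has a model, and neither facet is exceptional in any model.
\end{lemma}
\begin{proof}
Let the facets be $\Phi$ and $\Psi$, with axes $i$ and $k$. Their frames have the same restriction to $R=\Phi\cap\Psi$. We can therefore merge their lists, and the digits that they give to a vertex of $R$. This yields a model.

Suppose $\Phi$ is exceptional in a model, so that $i$ is last in its list. If $k$ is not second last, then $R$ is exceptional in the frame of $\Psi$ but not in that of $\Phi$. If the list ends with $h,k,i$, then $r_k\ne r_i$ on $R$, so exactly one of these digits differs from $r_h$. Again $R$ is exceptional in exactly one of the two frames. By Lemma~\ref{lem:facets} in dimension $d-1\ge3$, the traversal of $R$ both is and is not a copy of $H_{d-2}$.
\end{proof}

The \emph{type} of a good pair is $(i,k,\beta)$, where $i<k$ are the positions of its axes in the list of a model, and $\beta$ is $0$ or $1$ according as the facet at position $k$ is near or far. By Lemma~\ref{lem:frames} the type does not depend on the model, and it is invariant under symmetries. By Lemma~\ref{lem:model}, $k=d$ implies $\beta=0$.

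\begin{lemma}\label{lem:types}
Let $f$ be self-similar.
(i) If $f$ has a good pair, then it has one of type $(j,j+1,0)$ for each $1\le j\le d-1$.
(ii) If it has one of type $(1,d,0)$, then it has one of type $(j,j+1,1)$ for each $1\le j\le d-2$.
\end{lemma}
\begin{proof}
Take a good pair with model $\phi$, and a vertex $c$ on both facets. By Lemmas~\ref{lem:facets} and~\ref{lem:model}, the same facets form a good pair of $f^c$, with model $\phi^c$. We follow the pair through nested cells in this way. Every cell carries a copy of $f$, so every type that we reach occurs in $f$.

Before each step, rename the axes so that the list is $(1,\dots,d)$. Put $s_m=r_m(c)+r_d(c)$. We may choose any vector $s$ with $s_d=0$, subject to one condition for each $m\in\{i,k\}\setminus\{1\}$: we need $s_{m-1}=s_m$ if the facet with axis $m$ is near, and $s_{m-1}\ne s_m$ if it is far. The new list has the axes with $s_m=1$ in decreasing order, followed by the others in decreasing order. At positions other than the first, the facet through $c$ is far if its axis is $d$, and near otherwise.

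We first reach a type with $i=1$. If $k<d$, put the last 1 of $s$ at position $k$. If $k=d$ and $i\le d-2$, put it at position $i$. If $(i,k)=(d-1,d)$, take $s_m=0$ for $m<d-2$; the new positions are at most $3<d$, and the first case applies.

From there we use the following steps, in which exponents denote repetition.
\[
\begin{array}{clll}
 & \text{type} & s & \text{new type}\\\hline
\text{(a)} & (1,k,1),\ 3\le k<d & 1\,0^{k-2}\,1\,0^{d-k} & (1,2,0)\\
\text{(b)} & (j,d,0),\ 2\le j\le d-2,\ \text{both facets near} & 1^j\,0^{d-j} & (1,j+1,1)\\
\text{(c)} & (1,2,1)\text{ (so }k=2\text{), or }(1,k,0),\ 3\le k<d & 0\,1^{d-2}\,0 & (d-k,d,0)\\
\text{(d)} & (1,d,0) & 1^j\,0^{d-j},\ 1\le j\le d-2 & (j,j+1,1)\\
\text{(e)} & (1,2,0) & 1^{j+1}\,0^{d-j-1},\ 1\le j\le d-2 & (j,j+1,0)\\
\text{(f)} & (1,2,0) & 0^d & (d-1,d,0)
\end{array}
\]
If $k\le d-2$, step (c) makes both facets near, and (b) and (a) then lead to $(1,2,0)$. If $k=d-1$, step (c) gives $(1,d,0)$. From $(1,d,0)$, step (d) gives $(1,2,1)$, to which (c) applies with $k=2\le d-2$. So every type with $i=1$ leads to $(1,2,0)$. Steps (e) and (f) now prove (i), and step (d) proves (ii).
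\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid} for adjacent facets}
Let $f$ be self-similar with a good pair, and let $d\ge4$. We will use repeatedly that the frames of adjacent good facets agree on their intersection. In particular, their lists agree on the order of their common axes.

\paragraph{The good facets have at least four axes}
Let $A$ be the set of these axes. In a pair of type $(j,j+1,0)$, the axis of either facet is at position $j$ in the list of the other. If $|A|=2$, the values $j=1,2,3$ in Lemma~\ref{lem:types} would require three different facets with the same axis.

Suppose $|A|=3$, and fix $m\notin A$. For $a\in A$, the good facets with an axis other than $a$ are connected under adjacency, so they agree on whether $a$ precedes $m$. By type $(1,2,0)$, two axes of $A$ precede $m$. By type $(d-1,d,0)$, two axes of $A$ follow $m$. This is impossible, so $|A|\ge4$.

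\paragraph{All good facets have a common model}
For any two axes, the good facets whose lists contain both are connected under adjacency, so they agree on the order of these axes. Any three axes occur together in some list. Hence these pairwise orders define one list $p$ of all axes.

For an axis $a$, add $r_a(c)$ to the sum of the $c_k$ over all $k$ up to and including $a$ in $p$. On a good facet with an axis other than $a$, the result does not depend on the vertex $c$. By connectivity it is the same constant $t_a$ on all these facets. The frame $\phi$ with list $p$ that gives the origin the digits $t_a$ is then a common model.

Apply an isometry so that $\phi$ is standard. By Lemmas~\ref{lem:model} and~\ref{lem:facets}, $f$ agrees with $H_d$ on every good facet.

\paragraph{Almost all facets are good}
We can now read off types in $\phi$. By Lemma~\ref{lem:types}(i), the facets $F_2^0,\dots,F_d^0$ are good, and so is a facet with axis~1. So there is a pair of type $(1,d,0)$, and by Lemma~\ref{lem:types}(ii) the facets $F_2^1,\dots,F_{d-1}^1$ are good too.

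\paragraph{The subcubes}
Any two consecutive vertices of $\phi$ lie on a common facet with axis 2 or 3. Therefore $f$ has the vertex order of $\phi$, and $f^c$ has that of $\psi_c$. It follows that $\psi_c|\Phi=\phi^c|\Phi$ for every good facet $\Phi$ through $c$. If $d\ge5$, we use the facets with axes $2,3,4$. Lemma~\ref{lem:frames} gives $\psi_c=\phi^c$ for all $c$, and Lemma~\ref{lem:close} gives $f=H_d$.

Now let $d=4$ and let $f$ be continuous. By the symmetry of $H_4$ we may assume that $F_1^0$ is good. Three good facets are available unless $c_1=c_4=1$. For $c=1111$ and $c=1011$ the lists $p^c$ are $(3,1,4,2)$ and $(3,4,2,1)$. Here 2 and 3 are not neighbours, so Lemma~\ref{lem:frames} still gives $\psi_c=\phi^c$. For $c=1101$ and $c=1001$ the list begins with $3,2$, and the only alternative begins with $2,3$. By Lemma~\ref{lem:close}(ii), the gates of every $f^c$ are the ends of $\psi_c$. The predecessors and successors of these two subcubes have been settled, so by continuity and Lemma~\ref{lem:link}, $\psi_c$ has the same ends as $\phi^c$. It therefore has the same first axis, which excludes the alternative. Again $f=H_4$.\qed

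\subsection{Proof of Theorem~\ref{th:rigid} for opposite facets}
It remains to show that a mono-Hilbert curve $f$ with $d\ge4$ cannot have two opposite good facets and no others. Suppose it does, and let them be $F_d^0$ and $F_d^1$, with frames $\phi_0$ and $\phi_1$. We call $x_d$ the \emph{height}, and we project along this axis. The subcubes form a lower and an upper \emph{layer}. The outer horizontal facet of each subcube is good, so every $g_c$ keeps the vertical axis vertical.

\paragraph{The heights of the gates}
Let $P=f(0)$ and $Q=f(1)$. The \emph{junctions} $f(m/2^d)$, $0\le m\le2^d$, are images of $P$ and $Q$ in the subcubes. Where $f$ changes layers, there is a junction of height $\frac12$. So one gate has height 0 or 1, and by symmetry we may assume that $Q$ has height~1.

If $P$ had height 1, all junctions would have the same height, which is false. If $P$ had height 0, each lower subcube would lead from height 0 to height $\frac12$ or back. To get from 0 to 1 we would need an odd number of them, but there are $2^{d-1}$. So the height of $P$ lies strictly between 0 and 1. Then images of $Q$ have their height in $\{0,\frac12,1\}$, and images of $P$ do not. The two kinds of junctions alternate, so $f(0)$ is of the same kind as $f(1)$. We conclude that $P$ has height $\frac12$, and that the subcubes come in consecutive pairs. Each pair lies in one layer and consists of a reversed copy followed by a forward copy, joined at their images of $P$.

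\paragraph{The first three pairs of a layer}
Number the subcubes of the layer in which $f$ starts by $0,1,2,\dots$, in order. For subcube $m$, let $\chi_m$ be the frame of its outer horizontal facet, and let this facet be the image of $F_d^{\eps_m}$. The image of $Q$ lies on this facet exactly when $\eps_m=1$. So $\eps_0=0$. Subcubes that meet at height 0 or 1 are in the same layer, so $\eps_1=\eps_2$ and $\eps_3=\eps_4$.

The coordinates of a point $x$ \emph{relative to} a frame $(p,v)$ are the numbers $|x_i-v_i|$, in the order of $p$. Let $w^\eps$ be the word of length $d$ formed by the coordinates of the projection of $P$ relative to $\phi_\eps$, followed by a zero. Let $\rho$ be the cyclic left shift of words.

Consider the pair $2q,2q+1$. By Lemma~\ref{lem:link}, the reverse of $\chi_{2q}$ starts at the same point as $\chi_{2q+1}$. Their lists have the form $(I,\ell,J)$ and $(J,\ell,I)$, where the length of $I$ is the number of ones in the binary representation of $q$. The two subcubes meet in the hyperplane $x_\ell=\frac12$, which contains the common start. Expressing the projection of their junction relative to both frames gives
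\[ w^{\eps_{2q}}=(y_I,0,y_J,0),\qquad w^{\eps_{2q+1}}=(y_J,0,y_I,0)=\rho^{|I|+1}w^{\eps_{2q}} \]
for some words $y_I,y_J$. Take $q=0,1,2$ and write $w=w^0$. Then $w,\rho w,\rho^3w,\rho^5w$ all belong to $\{w^0,w^1\}$.

Suppose $\rho w\ne w$. Then $\rho^3w$ and $\rho^5w$ belong to $\{w,\rho w\}$. If $\rho^3w=w$, then $\rho^2w=\rho^5w\in\{w,\rho w\}$, and either choice gives $\rho w=w$. If $\rho^3w=\rho w$, then $\rho^2w=w$; as $w$ and $\rho w$ both end with zero, $w$ is all zeros. Both cases are contradictory. So $\rho w=w$, and $w$ is all zeros. Thus $P$ projects to a vertex.

\paragraph{The contradiction}
That vertex must be the outer corner of the first subcube, where $\chi_0$ starts. This subcube is a reversed copy with $\eps_0=0$, in which $P$ is the image of $Q$. So $Q$ lies above the end of $\phi_0$. The last lower subcube contains the end of $\phi_0$. It is a forward copy and it is left at height $\frac12$, so its bottom facet is the image of $F_d^0$. Hence it is left above the end of the frame of that facet, which by Lemma~\ref{lem:link} is directly below $Q$. The next subcube is therefore the one that contains the vertex $Q$, that is, the last subcube of $f$. But the last subcube is preceded by its partner in the upper layer.\qed

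\subsection{Three dimensions}
The next lemma was found by computer search in~\cite{Inventory,Harmonious}. We give a direct proof.

\begin{lemma}\label{lem:three}
A mono-Hilbert curve $f$ that agrees with $H_3$ on $F_1^0$, $F_2^0$ and $F_3^0$ equals $H_3$.
\end{lemma}
\begin{proof}
Let $\phi$ be standard, and write $[xyz]$ for the point $\frac12(x,y,z)$. The frames $\phi^c$, placed in their subcubes, are:
\[
\begin{array}{l|cccccccc}
c & 000&001&011&010&110&111&101&100\\\hline
\text{list} & 321&213&231&132&132&231&213&321\\
\text{start} & [000]&[001]&[011]&[021]&[121]&[221]&[211]&[201]\\
\text{end} & [001]&[011]&[021]&[121]&[221]&[211]&[201]&[200]
\end{array}
\]
The vertex orders on the facets $F_i^0$ fix the directions of the edges at $e_i$. This leaves two possible orders on $F_i^1$, if that facet is good:
\[
\begin{array}{c|c|cc}
i & F_i^0 & F_i^1,\text{ option }A_i & F_i^1,\text{ option }B_i\\\hline
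1 & 000,001,011,010 & 110,111,101,100 & 101,111,110,100\\
2 & 000,001,101,100 & 011,010,110,111 & 111,011,010,110\\
3 & 000,010,110,100 & 001,011,111,101 & 001,101,111,011
\end{array}
\]
In $f^{010}$, the step from $000$ to $010$ is the last step on the good facet $F_1^0$ and the first step on the good facet $F_3^0$. So $f$ also has a step that is first on one good facet and last on another. By the table, either $A_2$ occurs, or both $B_2$ and $B_3$ occur.

\emph{Case $B_2$ and $B_3$.} The vertex order of $f$ is $000,001,101,111,011,010,110,100$. This is a path along edges that uses the axes $3$, $2$ and $2$ times. The vertex order of $f^{001}$ must be a copy of it. On $F_1^0$, $F_2^0$ and $F_3^1$, the traversal $f^{001}$ has the orders $000,001,011,010$ and $000,001,101,100$ and $001,011,111,101$, the last by $B_3$. As $110$ is not adjacent to $000$, $001$ or $011$, the path begins with these three vertices. If $010$ is next, it is the standard Gray code, which uses one axis four times. So $111$ is next, and $010$, having only one neighbour left, comes last. But then $f$ leaves subcube $001$ at a point with $x_1\le\frac14$, which is not in the next subcube $101$. So this case does not occur.

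\emph{Case $A_2$.} Now $B_1$ and $B_3$ are excluded, so every good facet of $f$ has the vertex order of $\phi$. Hence $\psi_c|\Phi=\phi^c|\Phi$ whenever $c\in\Phi$ and $f$ agrees with $H_3$ on a good facet $\Phi$. This applies to the $F_i^0$ and to $F_2^1$. Lemma~\ref{lem:frames} gives $\psi_c=\phi^c$ for $c=000,011,010$. It leaves one alternative for $001$, running from $[001]$ to $[101]$; one for $110$, starting at $[110]$; and one for $100$, starting at $[210]$. The known facets give the precedences
\[ 000<001<011<010<110<100,\qquad 110<111,\qquad 001<101<100 .\]

We claim that $f(0)=0$ and $f(1)=e_1$. If $F_1^1$ is good, then $A_1$ holds, the vertex order is standard, $\psi_{100}=\phi^{100}$, and Lemma~\ref{lem:close}(ii) applies. Suppose $F_1^1$ is not good. For $c=000$ and $c=001$, the near facet for the first axis of $\psi_c$ is good for $f^c$. A reversing $g_c$ would map $F_1^1$ to it, so neither of these $g_c$ reverses. Then $f(0)$ is the fixed point of the map onto subcube $000$, which is the origin. So subcube $001$ is entered at $[001]$. This point is the image of $f(1)$ in subcube $000$, which gives $f(1)=e_1$.

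Thus each $f^c$ runs from the start to the end of $\psi_c$. Subcube $101$ contains none of the points $[011]$, $[021]$, $[121]$, $[221]$. So it does not come directly before $011$, or directly after $011$ or $010$, and the order begins with $000,001,011,010,110$. Continuity excludes the alternatives for $001$ and $110$. From $[221]$ the curve must enter $111$, then $101$, then $100$. It leaves $111$ at $[211]$, the only neighbour of $[221]$ in subcube $101$. It cannot enter $100$ at $[210]$, which is not in subcube $101$. Finally, for $c=111$ and $c=101$, the frames $\psi_c$ and $\phi^c$ have the same start, the same first axis 2, and the same restriction to a facet with that axis. So they are equal, and Lemma~\ref{lem:close}(i) gives $f=H_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}}
The four sets are consistent by Lemma~\ref{lem:facets}, and they differ for $d=2$. Conversely, let $f_1,f_2,\dots$ be a consistent set of mono-Hilbert curves. By continuity $f_1$ is monotone. After reversing all curves if necessary, it is increasing. We use the known fact that every two-dimensional mono-Hilbert curve is a copy of Hilbert's curve $H_2$~\cite{HowMany}. Both edges at the origin are traversed away from it, so $f_2$ starts at the origin. After reversing the order of the coordinates if necessary, $f_2=H_2$. Lemma~\ref{lem:three} gives $f_3=H_3$. If $d\ge4$ and $f_{d-1}=H_{d-1}$, then $f_d=H(\phi)$ for some $\phi$ by Theorem~\ref{th:rigid}, and $\phi$ is standard by Lemma~\ref{lem:frames}.\qed

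\subsection{Theorem~\ref{th:rigid} is sharp}
Each example below has the vertex order of the standard frame $\phi$ and differs from $H_d$. Hence it is not a copy of $H_d$.

\paragraph{One good facet is not enough}
Write $c=(c',c_d)$, and let $(p',v')$ be the frame of $H_{d-1}$ in subcube $c'$. Use no reversals. If $c_d=1$, let $\psi_c$ have list $(p',d)$ and start $(v',0)$. If $c_d=0$, let its list begin with $d$, and let it run upwards over the start of $(p',v')$ if $c'$ is even, and downwards over its end if $c'$ is odd. The subcubes are visited in the pattern lower, upper, upper, lower, and so on. By Lemma~\ref{lem:link} these frames link up from $0$ to $e_1$, so they define a mono-Hilbert curve. Its restriction to $F_d^1$ satisfies the recursion of $H_{d-1}$. So this facet is good, which is not the case for $H_d$.

\paragraph{The bounds on $d$}
There are two symmetries that map $\phi$ to a given frame $\psi_c$. In the next two examples, let $g_c$ be the one that maps $F_1^0$ to an outer facet. We take $\psi_c=\phi^c$ with one exception, and we specify a set $G$ of facets.
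\begin{itemize}
\item For $d=3$, let $\psi_{001}=((2,3,1),000)$ and $G=\{F_1^0,F_2^1,F_3^0\}$.
\item For $d=4$, obtain $\psi_{1001}$ from $\phi^{1001}$ by changing the list $(3,2,1,4)$ to $(2,3,1,4)$ and keeping the digits of $1001$. Let $G$ consist of all facets except $F_1^1$ and $F_4^1$.
\end{itemize}
In both cases, whenever $c\in\Phi\in G$, we have $\psi_c|\Phi=\phi^c|\Phi$ and $g_c^{-1}\Phi\in G$. For $d=3$ this can be read from the first table in Lemma~\ref{lem:three}. For $d=4$ the preimage is not $F_1^1$ by the choice of $g_c$, and it is not $F_4^1$ because $\Phi$ is not exceptional in $\psi_c$. By induction on the level, the traversal agrees with $H_d$ on all facets in $G$. The first example is continuous, because the ends of the frames are unchanged. So the first statement of Theorem~\ref{th:rigid} fails for $d=3$, and the second fails for $d=4$.

\section{Interior origins}\label{sec:origin}

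Part (i) of the following theorem proves Haverkort's second conjecture. It allows ties to be broken separately for each point.

\begin{theorem}\label{th:noorigin}
Let $0<z<1$.
(i) For $d\ge3$, the curve $H_d$ does not show $H_{d-1}$ on the hyperplane $x_1=z$.
(ii) No set of mono-Hilbert curves is consistent about an expansion of $z$.
\end{theorem}

\begin{theorem}\label{th:origin}
For every binary expansion $z$ there is a set of face-continuous curves that is consistent about $z$. If $z$ is rational, each curve is defined by finitely many recursive rules. For $z=0$ these are the harmonious Hilbert curves.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:noorigin}}
(i) Suppose otherwise. Restricting to $x_4=\dots=x_d=0$ and using Lemma~\ref{lem:facets}, we get the following property of $z$. On every level, one can choose for each square of the $(x_2,x_3)$-grid a three-dimensional cell that projects onto it and meets the plane $x_1=z$, such that $H_3$ orders the chosen cells as $H_2$ orders the squares.

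This fails for $z>\frac12$, since subcube $101$ precedes subcube $100$. Let $z<\frac12$. The frame of $H_3$ in subcube $010$ and the frame of $H_2$ in square $10$ both arise from the standard frames by $(x_2,x_3)\mapsto(1-x_3,1-x_2)$. So if $z$ has the property, then so does $2z$. By repeated doubling, it suffices to exclude $z=\frac12$.

On level 2, let $A$ and $B$ be the first two squares within square $01$, and let $C$ be a square within square $11$. Then $H_2$ visits $A,B,C$ in this order. Each has a candidate cell on either side of the plane. On the side $x_1\le\frac12$, which $H_3$ visits first, the cell of $B$ precedes that of $A$, because the frame $((2,1,3),000)$ visits $101$ before $100$. It also precedes that of $C$. By the symmetry of $H_3$, the order on the other side is the reverse. So the cells of $B$ are the first and the last of the six, and no choice puts $B$ between $A$ and $C$.

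(ii) Here $f_2$ is a copy of $H_2$ and $f_1$ is monotone. So it suffices to show that a slice of $H_2$ at $x_1=z$ is monotone only if all digits of $z$ are equal. By symmetry let $z_1=0$, so that the slice is increasing. Square $01$ carries $H_2$ in standard position, so the slice at $0.z_2z_3\dots$ is increasing too. As square $11$ precedes square $10$, this forces $z_2=0$. By induction all digits are zero.\qed

\subsection{Constructing curves with a given origin}
As in the well-folded curves of Bos and Haverkort~\cite{Bos}, every cell will order its children by a reflected Gray code. We use the harmonious rule where a digit of $z$ repeats. Where the digit changes, we use a rule that passes from cell to cell through the centres of facets, an idea familiar from Wierum's $\beta\Omega$-curve~\cite{Wierum}. The difficulty is to choose the lists for this second rule so that they commute with the deletion of axes.

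Each cell gets a \emph{label} $\Lambda=(\phi,a,b)$. The frame $\phi=(p,v)$ orders its children. The lists $a$ and $b$ contain all axes, and will begin with the axes along which the cell is entered and left. We write ${}\setminus i$ for the deletion of axis $i$ from a list or a vertex. For a facet $\Phi$ with axis $i$, put $\Lambda|\Phi=(\phi|\Phi,a\setminus i,b\setminus i)$. The unit cube gets $p=a=b=(1,\dots,d)$ and $v=(z_1,\dots,z_1)$.

Consider a cell of level $n$ with label $\Lambda$, and put $\delta=z_{n+1}$. For a vertex $c$, define a list $L(\Lambda,c)$ by recursion on the dimension:
\[
L(\Lambda,c)=\begin{cases}
a & \text{if $c$ is the start of $\phi$,}\\
b & \text{if $c$ is the end of $\phi$,}\\
L(\Lambda|F_j^\delta,\ c\setminus j)\text{ followed by }j & \text{if $c$ has pivot $j$.}
\end{cases}
\]
In the last case $c$ itself need not lie on $F_j^\delta$. The child $c$ now gets the following label.
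\begin{itemize}
\item Its list $a$ has the axes with $r_i(c)=1$ in the reverse of their order in $p$, followed by the other axes in their order in the parent's $a$.
\item Its list $b$ has the axes with $r_i(c)=0$ in the reverse of their order in $p$, followed by the other axes in their order in the parent's $b$.
\item If $z_{n+2}=\delta$, its frame is $\phi^c$ (the \emph{corner rule}).
\item If $z_{n+2}\ne\delta$, its frame has list $L(\Lambda,c)$. It starts at the centre of the parent if $c$ is odd, and ends there if $c$ is even (the \emph{centre rule}).
\end{itemize}
This defines a traversal $f_d$ for each $d$, and for $z=0$ we get $H_d$. The traversal within a cell of level $n$ depends only on its label and on the sequence $z_{n+1}z_{n+2}\dots$. For rational $z$ there are finitely many such combinations in each dimension, and each is one recursive rule. To finish the proof of Theorem~\ref{th:origin}, we verify face-continuity and consistency.

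\subsection{Proof of face-continuity}
\begin{lemma}
Consecutive cells $X,Y$ of any level share a facet, whose axis is first in the list $b$ of $X$ and in the list $a$ of $Y$. The frame of $X$ ends where the frame of $Y$ starts.
\end{lemma}
\begin{proof}
We use induction on the level; for level 0 there is nothing to prove.

First take consecutive children $c,c'$ of one cell. They differ along the last axis of $p$ on which $c$ has digit 0, and this is the last axis on which $c'$ has digit 1. This proves the first claim. Under the corner rule, the second claim is Lemma~\ref{lem:link}. Under the centre rule, if $c$ is even, the two frames meet at the centre of the parent. If $c$ is odd, then $c$ and $c'$ differ only in their common pivot $j$. They get the same list $L$, which ends with $j$ and so begins with an axis $k\ne j$. The frames then meet at the centre of the parent's facet $x_k=c_k$.

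Next take the last child of $X$ and the first child of $Y$, where $X,Y$ are consecutive and share the facet $\Phi$. Both children contain the vertex at which the frames of $X$ and $Y$ meet, so they share a facet within $\Phi$. They inherit the list $b$ of $X$ and the list $a$ of $Y$, respectively. Under the corner rule their frames meet at that same vertex, by Lemma~\ref{lem:link}. Under the centre rule both their lists $L$ begin with the axis of $\Phi$, so their frames meet at the centre of $\Phi$.
\end{proof}

\subsection{Proof of consistency}
\begin{lemma}\label{lem:L}
Let $d\ge2$, and let $c$ lie on a facet $F_i^\delta$ that is not exceptional in $\phi$. Then
$L(\Lambda,c)\setminus i=L(\Lambda|F_i^\delta,\ c\setminus i)$.
\end{lemma}
\begin{proof}
If $c$ is the start or the end of $\phi$, it remains so after restriction, and the claim is clear. If its pivot is $i$, the claim is the definition. Otherwise let its pivot be $j\ne i$. Restriction to $F_i^\delta$ keeps the value of the last digit, so $j$ is still the pivot of $c\setminus i$. In particular $d\ge3$, and we use induction on $d$.

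The facet $F_i^\delta$ is not exceptional in $\phi|F_j^\delta$. Indeed, $j$ is not last in $p$, so there is something to check only if $i=p_d$. In that case $r_{p_{d-1}}(c)=r_i(c)$, so $j\ne p_{d-1}$. Then the last two digits, which are equal everywhere on $F_i^\delta$, survive the deletion of $j$. The induction hypothesis now gives
\[ L(\Lambda|F_j^\delta,\ c\setminus j)\setminus i=L(\Lambda|F_j^\delta|F_i^\delta,\ c\setminus j\setminus i). \]
The two restrictions commute, and appending $j$ to both sides proves the claim.
\end{proof}

\begin{lemma}
Let $d\ge2$, and let $X$ be a cell of level $n$ in the slice at $x_i=z$, with label $\Lambda$. Put $\delta=z_{n+1}$. Then $F_i^\delta$ is not exceptional in the frame of $X$, and the corresponding cell of $f_{d-1}$ has label $\Lambda|F_i^\delta$.
\end{lemma}
\begin{proof}
This holds for the unit cube. Suppose it holds for $X$, and let $c$ be a child with $c_i=\delta$. Restriction keeps the digits of the other axes and the parity of $c$. So the child's lists $a$ and $b$ commute with the deletion of $i$.

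Under the corner rule, the relevant facet of the child is again $F_i^\delta$. The two claims about its frame were shown in the proof of Lemma~\ref{lem:facets}(i). Under the centre rule, the relevant facet is $F_i^{1-\delta}$, which contains the centre of $X$. In the child's frame all digits of that vertex are equal, so the facet is not exceptional. The value of these digits depends only on the parity of $c$, and the list commutes with the deletion of $i$ by Lemma~\ref{lem:L}. So the frame restricts as claimed.
\end{proof}

The children of $X$ in the slice are those on $F_i^\delta$. By the lemma they are ordered as in $f_{d-1}$. So the slice is $f_{d-1}$, which completes the proof of Theorem~\ref{th:origin}.

\subsection{Points with negative coordinates}
We can now zoom out from the origin, as is done for ternary curves in~\cite[Section~4.2]{Harmonious}.

\begin{corollary}\label{cor:space}
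There are face-continuous surjective curves $\Reals\to\Reals^d$, for $d\ge1$, each based on subdivision into $2^d$ subcubes and defined by finitely many rules, such that for $d\ge2$ the $d$-dimensional curve visits every hyperplane $x_i=0$ in the order of the $(d-1)$-dimensional curve.
\end{corollary}
\begin{proof}
Take $z=\frac13=0.0101\dots$, so that only the centre rule is used. Follow the cells that contain $o=(\frac13,\dots,\frac13)$. Let $u=(1,\dots,d)$ and let $\bar u$ be its reverse. The cell of level 1 is a first child. It has $(p,a,b)=(u,u,\bar u)$, and its frame ends at $(1,\dots,1)$. The cell of level 2 is therefore a last child. It has $p=a=b=\bar u$, and its frame starts at $0$. Two levels further down, we are back at the label and the digit sequence of the unit cube. Hence
\[ f_d(\lambda(t))-o=\tfrac1{16}\,(f_d(t)-o)\qquad\text{for }0\le t\le1, \]
where $\lambda$ is the increasing affine map onto the parameter interval of the cell of level 4. This cell is neither the first nor the last of its level, so the intervals $\lambda^{-k}[0,1]$ exhaust $\Reals$. The identity therefore extends $f_d-o$ to a curve on $\Reals$. On $\lambda^{-k}[0,1]$ it is a scaled translate of $f_d$ that fills $16^k[-\frac13,\frac23]^d$. These cubes exhaust $\Reals^d$, and Theorem~\ref{th:origin} applies in each of them.
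\end{proof}

\section{Remaining questions}\label{sec:open}

\paragraph{Breaking ties point by point}
Theorem~\ref{th:noorigin}(ii) assigns each hyperplane to one of its sides. For a dyadic origin one could allow a separate choice at each point. Theorem~\ref{th:noorigin}(i) shows that this does not help the harmonious curves, but we have not excluded that it helps some other set of mono-Hilbert curves.

\paragraph{The number of rules}
We have not tried to minimize the number of rules in Theorem~\ref{th:origin}. Is there a consistent set with an interior origin for which this number is bounded independently of $d$?

\paragraph{Other bases}
The classification of consistent sets based on $3^d$ subcubes, also proposed in~\cite{Harmonious}, is not addressed here.

\end{document}
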